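# Higher order dual varieties of jet spanned manifolds have no defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^m$ be a complex projective manifold all of whose $k$-th osculating spaces have maximal dimension. We prove that for every $k\ge2$, and in every dimension, the $k$-th dual variety $X^{(k)}$ has the expected dimension unless $X$ is the $k$-th Veronese variety. This was known for surfaces, and for toric threefolds when $k=2$. For $k\ge3$ we also show that a general hyperplane of $X^{(k)}$ contains exactly one $k$-th osculating space. For linearly normal toric embeddings we prove the biduality $(X^{(k)})^{(k)}=X$ and compute the degree of $X^{(k)}$.

## 1. Introduction

Let $X\subset\mathbb P^m$ be an irreducible nondegenerate complex projective variety of dimension $n\ge1$. Put $L=\mathcal O_X(1)$, and let $V\subset H^0(X,L)$ be the space of linear forms. The *$k$-th osculating space* at a smooth point $x$ is the intersection of the hyperplanes whose equations $s\in V$ satisfy $\operatorname{mult}_x s\ge k+1$. The *$k$-th dual variety* $X^{(k)}$, introduced by Piene [P1], is the closure of the set of hyperplanes containing the $k$-th osculating space at some smooth point where that space has its generic dimension.

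Let $U\subset X$ be the open set of smooth points $x$ at which $V\to L/\mathfrak m_x^{k+1}L$ is surjective. We call $X$ a *$k$-jet spanned manifold* if $U=X$. For $k=1$ this just says that $X$ is smooth. A smooth lattice polytope defines a $k$-jet spanned manifold exactly when all its edges have lattice length at least $k$ [DR].

Suppose that $U\neq\emptyset$ and $m+1>\binom{n+k}{k}$. The pairs $(x,[s])$ with $x\in U$ and $\operatorname{mult}_xs\ge k+1$ form an irreducible variety of dimension
$$m+n-\binom{n+k}{k}.$$
It has a dominant projection $\gamma_k$ to $X^{(k)}$, whose fibres are the *contact loci*
$$Z_s=\{x\in U:\operatorname{mult}_xs\ge k+1\}.$$
The dimension of the general contact locus is the *defect* $\operatorname{def}_kX$. If $U=X$ and $J$ is the bundle of $k$-jets of $L$, then $c_n(J)=0$ when the defect is positive, and otherwise
$$c_n(J)=\deg\gamma_k\cdot\deg X^{(k)}\tag{1.1}$$
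(see [LM1] and [DDP, §2]).

### Previous results

For $k=1$ there are many defective manifolds, and their classification is open; see [E], and [F] for recent progress. For $k\ge2$ the following was known.

* Generic $(k+1)$-jet spannedness implies $\operatorname{def}_kX=0$, and $(k+1)$-jet ampleness implies $\deg\gamma_k=1$ [LM1], [DDP, §2].
* Lanteri and Mallavibarrena conjectured [LM1] and then proved [LM2] that the Veronese surface is the only $k$-jet spanned surface whose $k$-th dual is smaller than expected.
* Dickenstein, Di Rocco and Piene [DDP] proved the corresponding statement for toric threefolds with $k=2$, and computed the product (1.1) in that case. They remark that it is not clear what to expect of higher order contact loci.
* Di Rocco, Jabbusch and Lundman [DJL] proved that the *$k$-th Gauss map* $g_k$, which sends $x$ to its $k$-th osculating space, is finite on every $k$-jet spanned manifold other than the Veronese variety $v_k(\mathbb P^n)$. They also showed that it is birational in the toric case. Finiteness of $g_k$ is weaker than vanishing of the defect, as the case $k=1$ shows.

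For further work on higher order duals and polar classes see [DP], [P2] and [DRS].

### New results

Our main theorem settles the classification in all dimensions and all orders $k\ge2$, with no toric hypothesis.

**Theorem 1.** *Let $k\ge2$, and let $X\subset\mathbb P^m$ be a $k$-jet spanned manifold of dimension $n$. Either $X=v_k(\mathbb P^n)$ and $X^{(k)}$ is empty, or*
$$\dim X^{(k)}=m+n-\binom{n+k}{k}.$$
*Equivalently, $c_n(J)>0$ unless $X=v_k(\mathbb P^n)$.*

It follows from a statement that allows singularities and inflection points.

**Theorem 2.** *Let $k\ge2$, and let $X$ be a projective variety with $U\ne\emptyset$ and $X^{(k)}\neq\emptyset$. For general $[s]\in X^{(k)}$, the contact locus $Z_s\subset U$ contains no complete curve. In particular, with $\dim\emptyset=-1$,*
$$\operatorname{def}_kX\le\dim(X\setminus U)+1 .$$

Next we identify the finite contact loci.

**Theorem 3.** *Let $X\ne v_k(\mathbb P^n)$ be a $k$-jet spanned manifold. Assume that $k\ge3$, or that $k=2$ and one of $K_X$ and $K_X+\frac{n-3}2L$ is pseudoeffective. Then a general hyperplane of $X^{(k)}$ contains exactly one $k$-th osculating space of $X$. Thus the general contact locus is a fibre of $g_k$, and $\deg\gamma_k=\deg g_k$. If $X$ is of general type, then $\gamma_k$ is birational.*

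The condition for $k=2$ holds whenever $X$ is not uniruled [BDPP].

**Theorem 4.** *Let $k\ge2$, and let $X\neq v_k(\mathbb P^n)$ be a $k$-jet spanned manifold. Assume one of the following:*

* (a) *$X$ is toric and $V=H^0(X,L)$;*
* (b) *$V=H^0(X,L)$ and $L=A\otimes B$, where $A$ is very ample and the sections of $B$ generate $(k-1)$-jets everywhere (for example, $L=A^{\otimes k}$);*
* (c) *$V$ generates $(k+1)$-jets at one point.*

*Then $\gamma_k$ is birational and $(X^{(k)})^{(k)}=X$.*

**Corollary 5.** *Let $k\ge2$. Let $P\subset\mathbb R^n$ be a smooth $n$-dimensional lattice polytope whose edges have length at least $k$, and which is not $k$ times a unimodular simplex. Let $u_{p,1},\dots,u_{p,n}$ be the primitive edge vectors at a vertex $p$. Then $X_P^{(k)}$ has dimension $|P\cap\mathbb Z^n|+n-1-\binom{n+k}k$, and for a general linear form $\xi$ on $\mathbb R^n$,*
$$\deg X_P^{(k)}=(-1)^n\sum_{p}\frac{e_n\Big(\xi\big(p+\sum_i\alpha_iu_{p,i}\big):\ \alpha\in\mathbb N^n,\ |\alpha|\le k\Big)}{\xi(u_{p,1})\cdots\xi(u_{p,n})},$$
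*where $e_n$ is the $n$-th elementary symmetric function.*

In particular, the products (1.1) computed in [DDP, §3] are the actual degrees of the dual varieties.

Section 6 shows that Theorem 1 fails for singular varieties and for generically spanned manifolds, and that biduality needs some extra hypothesis. We do not settle the remaining uniruled cases of Theorem 3 for $k=2$, nor whether $g_k$ is birational for every $k$-jet spanned manifold other than $v_k(\mathbb P^n)$.

**Method.** The earlier proofs estimate $c_n(J)$ directly. We instead restrict $J$ to a contact locus, where it becomes an extension of a trivial bundle by the normal bundle $N$. For $k=1$ this structure underlies the isomorphism $N\cong N^\vee\otimes L$ exploited by Ein [E]. For $k\ge2$ we show that it is incompatible with Harder–Narasimhan filtrations on a complete curve.

## 2. Preliminaries

### Jets

Write $\Omega$ and $T$ for the cotangent and tangent bundles of $U$. For $0\le j\le k+1$, the spaces
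$$M_j(x)=\{h\in V:\operatorname{mult}_xh\ge j\}$$
form a subbundle $M_j\subset V\otimes\mathcal O_U$. Put $M=M_{k+1}$. Then
$$J=(V\otimes\mathcal O_U)/M,\qquad M_j/M_{j+1}=S^j\Omega\otimes L\quad(j\le k).$$
In particular $S^k\Omega\otimes L\subset J$. Summing first Chern classes gives
$$c_1(J)=\beta\,\big(kK_U+(n+1)L\big),\qquad \beta=\frac1{n+1}\binom{n+k}{k}.\tag{2.1}$$

For $h\in M_j(x)$, let $[h]_j\in S^j\Omega_x\otimes L_x$ be its Taylor term of degree $j$. We regard it as a polynomial on $T_x$, trivializing $L$ when convenient. For a polynomial $\sigma$ on $T_x$ and $v\in T_x$, let $\partial_v\sigma$ be the directional derivative, and put $\partial\sigma=\{\partial_v\sigma:v\in T_x\}$.

The following lemma is classical.

**Lemma 2.1.** *Let $x(t)\in U$ and $h(t)\in M_j(x(t))$ depend holomorphically on $t$, where $1\le j\le k+1$. Then $h'(t)\in M_{j-1}(x(t))$ and*
$$[h'(t)]_{j-1}=-\partial_{x'(t)}[h(t)]_j.$$

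*Proof.* In local coordinates, differentiate the identities $(\partial^\alpha h(t))(x(t))=0$, for $|\alpha|\le j-1$, with respect to $t$. ∎

Let $Y=\{(x,s):s\in M(x)\}$ be the total space of $M$, and let $\gamma:Y\to V$ be the projection. The closure of its image is the affine cone $\widehat X^{(k)}$ over $X^{(k)}$.

Fix $(x,s)\in Y$ and put $\sigma=[s]_{k+1}$. By Lemma 2.1 and a dimension count, the tangent space of $Y$ at $(x,s)$ is
$$\{(v,h)\in T_x\times M_k(x):[h]_k=-\partial_v\sigma\}.$$
Hence
$$\ker d\gamma=\{v:\partial_v\sigma=0\},\qquad \operatorname{im}d\gamma=\mathbb T(x,s):=\{h\in M_k(x):[h]_k\in\partial\sigma\}.\tag{2.2}$$

### Bundles on curves

Let $E$ be a vector bundle on a smooth projective curve. Its *slopes* are the slopes of its Harder–Narasimhan factors. Write $E^{\ge c}$ and $E^{>c}$ for the steps of the Harder–Narasimhan filtration formed by the factors of slope $\ge c$ and $>c$. We use the following standard facts; see [HL, §§1.3, 3.1, 3.2].

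* **(H1)** Morphisms of bundles respect these filtrations.
* **(H2)** In characteristic zero, the filtration of $S^jE$ is induced by that of $E$. Explicitly, let $w_1,\dots,w_n$ be a basis of the generic fibre adapted to the filtration, with $w_i$ of slope $c_i$. Then the monomials $w^\alpha$ form an adapted basis for $S^jE$, with $w^\alpha$ of slope $\sum\alpha_ic_i$.
* **(H3)** A globally generated bundle has slopes $\ge0$. A subsheaf of a trivial bundle has slopes $\le0$, and if its degree is $0$ it is a constant subbundle.
* **(H4)** For a subsheaf $G\subset E$,
$$\deg G\le\sum_c c\cdot\operatorname{rk}\big((G\cap E^{\ge c})/(G\cap E^{>c})\big).$$

## 3. Proof of Theorems 1 and 2

Let $s\in\widehat X^{(k)}$ be general, and let $\mathbb T\subset V$ be the tangent space of $\widehat X^{(k)}$ at $s$. By generic smoothness, $Z=Z_s=\gamma^{-1}(s)$ is smooth of pure dimension $d=\operatorname{def}_kX$, and $\mathbb T(x,s)=\mathbb T$ for *every* $x\in Z$. Since $s\ne0$, the normal bundle $N$ of $Z$ in $U$ has rank $r=n-d\ge1$.

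The Taylor terms $[s]_{k+1}$ define a section $\sigma$ of $S^{k+1}\Omega\otimes L$ along $Z$. By (2.2), $T_Z$ is the kernel of $v\mapsto\partial_v\sigma$. Thus $\sigma$ is a section of $S^{k+1}N^\vee\otimes L$, and $v\mapsto\partial_v\sigma$ identifies $N$ with the subbundle
$$\partial\sigma=(\mathbb T\otimes\mathcal O_Z)/M\subset J.$$
So on $Z$ we have
$$N\subset S^kN^\vee\otimes L\subset S^k\Omega\otimes L\subset J,\qquad J/N=(V/\mathbb T)\otimes\mathcal O_Z,\tag{3.1}$$
and $N$ is globally generated.

Suppose that $Z$ contains a complete irreducible curve. Let $C$ be its normalization, and pull all bundles back to $C$. Since $d\ge1$, we have $n\ge2$, and so $\beta\ge(n+2)/2\ge2$. Put $\ell=\deg L>0$ and $\mu=(\deg N)/r$. Let $a$ and $b$ be the smallest and largest slopes of $N$, so that $0\le a\le b$.

**Step 1: a lower bound for $\mu$.** By (3.1), $\deg N=\deg J$. So (2.1) gives
$$\deg N=\beta\,\big((n+1)\ell-k\deg N-k\deg T_Z\big).\tag{3.2}$$
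The space $V$ also generates the $k$-jets of $L|_Z$ at every point of $Z$. The jet bundle of $L|_Z$ therefore has nonnegative degree on $C$, and (2.1) applied to $Z$ gives
$$k\deg T_Z\le(d+1)\ell.\tag{3.3}$$
Together these yield $\deg N\ge\beta(r\ell-k\deg N)$, that is,
$$\mu\ge\frac{\ell}{k+1/\beta}\ge\frac{\ell}{k+1/2}.\tag{3.4}$$

**Step 2: a lower bound for $\deg T_Z$.** Since $J/N$ is trivial, (H1) and (3.1) give
$$N^{>0}=(S^kN^\vee\otimes L)^{>0}=(S^k\Omega\otimes L)^{>0}.$$
This bundle is nonzero by (3.4). Comparing largest slopes by means of (H2), we find that
$$b=\ell-ka,\tag{3.5}$$
and that the largest slope of $\Omega$ is $-a$.

Put $\Omega'=\Omega^{>-(a+b)}$. Work at the generic point of $C$, and choose $0\neq w\in\Omega^{\ge-a}$. Since $\ell-(k-1)a-(a+b)=0$, (H2) gives
$$w^{k-1}\,\Omega'\subset(S^k\Omega\otimes L)^{>0}\subset\partial\sigma\subset S^kN^\vee\otimes L.\tag{3.6}$$
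The linear factors of a nonzero element of $S^kN^\vee$ lie in $N^\vee$. Hence $\Omega'\subset N^\vee$.

All slopes of $\Omega/\Omega'$ are at most $-(a+b)$. All slopes of $N^\vee/\Omega'$ are at least $-b\ge-(a+b)$, because this bundle is a quotient of $N^\vee$. Subtracting degrees, we get $\deg\Omega_Z\le-d(a+b)$, that is,
$$\deg T_Z\ge d\,(a+b).\tag{3.7}$$

**Step 3: the case $d\ge2$.** By (3.3) and (3.7),
$$a+b\le\frac{(d+1)\ell}{dk}\le\frac{3\ell}{2k}<\ell.$$
With (3.5), this forces $a>0$. So all slopes of $N^\vee$ exceed $-(a+b)$, and $\Omega'=N^\vee$. The spaces $w^{k-1}N^\vee\subset\partial\sigma$ in (3.6) both have dimension $r$, so they are equal.

Thus all partial derivatives of $\sigma$ are divisible by $w^{k-1}$. By Euler's identity, so is $\sigma$. Write $\sigma=w^jf$ with $w\nmid f$, so that $j\ge k-1\ge1$. If $w(v)\ne0$, the exact power of $w$ dividing $\partial_v\sigma$ is $w^{j-1}$. Hence $j\ge k$, and $\sigma=w^kw'$ for a linear form $w'$.

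It follows that $r=\dim\partial\sigma\le2$. Therefore
$$\mu=\frac{a+b}2\le\frac{3\ell}{4k}<\frac{\ell}{k+1/2},$$
which contradicts (3.4).

**Step 4: the case $d=1$.** Now $C$ is a component of $Z$, and $\deg T_C>0$ by (3.7). So $C\cong\mathbb P^1$, the slopes $a$ and $b$ are integers, and $a+b\le2$. Also $\ell\ge k$ by (3.3).

If $a=b$, then (3.5) gives $\mu=\ell/(k+1)$, contradicting (3.4). So $a<b$, and hence $a=0$. Then $2\le k\le\ell=b\le2$. Equation (3.2) becomes
$$\deg N=(n+2)(n-1-\deg N).$$
The positive integer $\deg N$ is thus a multiple of $n+2$ and smaller than $n-1$. This is impossible.

We have shown that $Z$ contains no complete curve. Its closure in $X$ satisfies $\overline Z\setminus Z\subset X\setminus U$. If $d\ge\dim(X\setminus U)+2$, then cutting $\overline Z$ by $d-1$ general hyperplanes would give a complete curve in $Z$. This proves Theorem 2. ∎

*Proof of Theorem 1.* If $M\ne0$, then $\operatorname{def}_kX=0$ by Theorem 2, and $c_n(J)>0$ by (1.1). If $M=0$, then $m+1=\binom{n+k}k$ and every $k$-th osculating space is all of $\mathbb P^m$. By a theorem of Fulton, Kleiman, Piene and Tai [FKPT], the only manifold with these two properties is $v_k(\mathbb P^n)$. ∎

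## 4. Proof of Theorem 3

In this section $X\ne v_k(\mathbb P^n)$ is a $k$-jet spanned manifold and $k\ge2$. We need a consequence of Mori theory. A similar argument appears in [DJL].

**Lemma 4.1.** *If $X\cong\mathbb P^n$, then $J$ is ample. Otherwise $c_1(J)-\beta L$ is nef.*

*Proof.* Every irreducible curve $R\subset X$ has $L\cdot R\ge k$, because some hyperplane meets $R$ with multiplicity exactly $k$ at a smooth point of $R$.

Suppose $X\cong\mathbb P^n$. Then $L=\mathcal O(e)$ with $e>k$. By Euler's identity, the $k$-jet of a homogeneous function of degree $e$ is determined by its partial derivatives of order $k$. Comparing ranks, $J$ is a direct sum of copies of $\mathcal O(e-k)$.

Suppose $X\not\cong\mathbb P^n$. Then every $K_X$-negative extremal ray contains a rational curve $R$ with $-K_X\cdot R\le n$. Indeed, a ray of length $n+1$ forces Picard number one [W], and then $X\cong\mathbb P^n$ by [CMS]. The cone theorem now shows that $kK_X+nL$ is nef, and we conclude by (2.1). ∎

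### 4.1. A covering family of curves

By Theorem 1 there is a smooth dense open set $W\subset\widehat X^{(k)}$ over which $\gamma$ is finite and étale. Put $Y^\circ=\gamma^{-1}(W)$.

Suppose that a general hyperplane of $X^{(k)}$ contains two different $k$-th osculating spaces. Then $Y^\circ\times_WY^\circ=\{(x,y,s)\}$ has an irreducible component $\Gamma$ at whose general point $M(x)\ne M(y)$. Both projections $\Gamma\to Y^\circ$ are finite, étale and surjective.

We fix $y$ and move $s$ along a line in $M(y)$. Define
$$\Pi=\{(y,s_0,s_1):s_0,s_1\in M(y)\},\qquad \mathcal C^\circ=\{(y,s_0,s_1,t,x):(x,y,s_0+ts_1)\in\Gamma\}.$$
The variety $\mathcal C^\circ$ is étale over $\Pi\times\mathbb A^1$. It is irreducible, being a vector bundle over $\Gamma\times\mathbb A^1$ with fibre coordinate $s_1$. The map $x:\mathcal C^\circ\to X$ is dominant, and $s_1\notin M(x)$ at a general point.

Fix a general $(y,s_0,s_1)\in\Pi$. Let $C$ be the smooth completion of a component of the fibre of $\mathcal C^\circ$ over it, and let $\nu:C\to X$ be the map given by $x$. This map is nonconstant, since otherwise $s_1\in M(x)$.

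We pull all bundles back by $\nu$ and put $\ell=\deg L>0$. Near a general point of $C$ we use $t$ as a coordinate, and write
$$s(t)=s_0+ts_1,\qquad v=x'(t),\qquad \sigma=[s(t)]_{k+1}\ \text{ at }x(t).$$

After shrinking $\Pi$ and making an étale base change, $C$ is a general fibre of a smooth proper family of curves with a dominant morphism to $X$. This has two consequences.

* Pseudoeffective divisors on $X$ have nonnegative degree on $C$.
* The bundle $v^\perp=\ker(\Omega\to\Omega_C)$ injects into the conormal bundle of $C$ in the family, which is trivial. So the slopes of $v^\perp$ are at most $0$.

### 4.2. The jet bundle on $C$

**Lemma 4.2.** *There is a subbundle $G\subset J$ on $C$, of rank at most $2n$, such that $J/G$ is trivial and nonzero. It fits into an exact sequence*
$$0\to G_k\to G\to G_{k-1}\to0,\qquad G_j\subset S^j\Omega\otimes L.$$
*At the generic point of $C$,*
$$\partial_vG_k=G_{k-1}\neq0,\qquad \partial_vG_{k-1}=0,\qquad \partial_v\big((S^k\Omega\otimes L)^{\ge0}\big)\subset G_{k-1}.\tag{4.1}$$

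*Proof.* Choose linear maps $\phi_0,\phi_1:T_y\to M_k(y)$ such that $[\phi_i(u)]_k=\partial_u[s_i]_{k+1}$ at $y$. Put
$$H=M(y)+\operatorname{im}\phi_0+\operatorname{im}\phi_1\subset V .$$
By (2.2), the tangent space $\mathbb T_t$ of $W$ at $s(t)$ has two descriptions:
$$\mathbb T_t=M(y)+\operatorname{im}(\phi_0+t\phi_1)=\mathbb T(x(t),s(t)).$$
In particular $M(x(t))\subset H$. So $G=(H\otimes\mathcal O_C)/M$ is a subbundle of $J$ of rank at most $2n$, with quotient $(V/H)\otimes\mathcal O_C$.

The first description shows that $H$ is spanned by the values and first derivatives of the local sections of the family $\mathbb T_t$. By the second description and Lemma 2.1, $H\subset M_{k-1}(x(t))$, and the Taylor terms of degree $k-1$ of the elements of $H$ form the space $\partial_v(\partial\sigma)$. In particular $H\neq V$.

Let $G_k=G\cap(S^k\Omega\otimes L)$, and let $G_{k-1}$ be the image of $G$ in $S^{k-1}\Omega\otimes L$. Generically we have $\partial\sigma\subset G_k$ and
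$$G_{k-1}=\partial_v(\partial\sigma)=\partial(\partial_v\sigma).$$
This space is nonzero, because $\partial_v\sigma\neq0$ by (2.2) and the étaleness of $\gamma$. Lemma 2.1 applied to a constant $h\in H$ gives $\partial_vG_{k-1}=0$.

It remains to show that $\partial_v$ maps $E=G_k+(S^k\Omega\otimes L)^{\ge0}$ into $G_{k-1}$. The image of $(S^k\Omega\otimes L)^{\ge0}$ in $(V/H)\otimes\mathcal O_C$ has degree $\ge0$. By (H3) it equals $(H'/H)\otimes\mathcal O_C$ for a fixed subspace $H'\supset H$. Thus
$$(H'\otimes\mathcal O_C)/M=G+E,$$
and the Taylor terms of degree $k-1$ of the elements of $H'$ still lie in $G_{k-1}$.

A local section of $E$ lifts to a family $h(t)\in H'\cap M_k(x(t))$. Since $h'(t)\in H'$, Lemma 2.1 gives $\partial_v[h]_k=-[h']_{k-1}\in G_{k-1}$. ∎

### 4.3. Degree estimates

Choose a basis $w_1,\dots,w_n$ of the generic fibre of $\Omega$ adapted to its Harder–Narasimhan filtration. Let $w_i$ have slope $-\lambda_i\ell$, where $\lambda_1\le\dots\le\lambda_n$. Give the monomial $w^\alpha$ the *weight* $\sum\alpha_i\lambda_i$. By (H2), a monomial of weight $c$ has slope $(1-c)\ell$ in $S^j\Omega\otimes L$. So (4.1) implies:

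$$\text{if } f \text{ is a monomial of degree } k \text{ and weight}\le1,\text{ then }\partial_vf\in G_{k-1}\text{ and }\partial_v^2f=0.\tag{4.2}$$

Let $z$ be the first of the $w_i$ that does not vanish on $v$, and let $\tau$ be its weight. Applying (4.2) to $z^k$ shows that $\tau>1/k>0$. Hence $\Omega^{>0}\subset v^\perp$, which forces $\Omega^{>0}=0$. Thus all $\lambda_i$ are nonnegative, and since $\tau>0$,
$$K_X\cdot C<0.\tag{4.3}$$

The *weights of $G_j$* are the jumps, counted with multiplicity, of the filtration induced on $G_j$ by the weight filtration. Let $\omega\ge0$ be the sum of the weights of $G_k$ and $G_{k-1}$. By (H4),
$$\deg J=\deg G\le(\operatorname{rk}G-\omega)\,\ell\le2n\ell.\tag{4.4}$$

**The case $k=2$.** By (2.1) and (4.4),
$$(n+2)\big(K_X+\tfrac{n+1}2L\big)\cdot C\le2n\ell<2(n+2)\ell.$$
Hence $(K_X+\frac{n-3}2L)\cdot C<0$. Together with (4.3), this contradicts the pseudoeffectivity hypothesis.

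For the remaining cases, note that $n\ge2$, because the nonzero space $H$ vanishes on $\nu(C)$. Also $X\not\cong\mathbb P^n$ by Lemma 4.1, because $J$ has a nonzero trivial quotient on $C$. So Lemma 4.1 and (4.4) give
$$\beta\le\operatorname{rk}G-\omega\le2n.\tag{4.5}$$

**The case $k\ge4$.** Here $\beta\ge(n+2)(n+3)(n+4)/24>2n$, contradicting (4.5).

**The case $k=3$.** Here
$$\beta=\frac{(n+2)(n+3)}6=2n-1+\frac{(n-3)(n-4)}6\ge2n-1.$$
Put $\rho=\operatorname{rk}G_2\ge1$. A cubic monomial of weight less than $\tau+2\lambda_1$ involves only variables of weight less than $\tau$, so it is killed by $\partial_v$. Since $\partial_v:G_3\to G_2$ is onto, at least $\rho$ of the weights of $G_3$ are $\ge\tau+2\lambda_1$. In particular $\omega>0$, and (4.5) forces
$$\operatorname{rk}G=2n,\qquad\omega\le1.$$

Since $\partial_v^2(z^2w_1)\ne0$, (4.2) gives $2\tau+\lambda_1>1$. If $\rho\ge2$, then $\omega\ge2(\tau+2\lambda_1)>1$, which is impossible. So $\rho=1$.

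The map $f\mapsto\partial_v(zf)$ is injective, because a nonzero polynomial killed by $\partial_v$ is not divisible by $z$. Hence $\partial_v(zw_1^2)$ and $\partial_v(zw_1w_2)$ do not both lie in the line $G_2$. By (4.2),
$$\tau+\lambda_1+\lambda_2>1.$$

Finally, $G_3$ has rank $2n-1\ge3$. Its largest weight is at least $\tau+2\lambda_1$. Its second smallest weight is at least the second smallest weight of $S^3\Omega$, which is $2\lambda_1+\lambda_2$. Therefore
$$\omega\ge\tau+4\lambda_1+\lambda_2>1,$$
a contradiction.

This proves that a general hyperplane of $X^{(k)}$ contains exactly one $k$-th osculating space. Its contact locus is then a general fibre of $g_k$, so $\deg\gamma_k=\deg g_k$.

### 4.4. Manifolds of general type

It remains to prove that $g_k$ is birational onto its image when $K_X$ is big. By Lemma 4.1, $D=\det J$ is ample. It is the pullback of the Plücker line bundle, so $g_k$ is finite. We now take slopes with respect to $D$.

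We claim that the minimal slope of $\Omega_X$ is positive. Since $K_X$ is pseudoeffective, every nonzero torsion-free quotient $Q$ of $\Omega_X$ has pseudoeffective determinant, by Campana and Păun [CP]. If $\deg Q\le0$, it follows that $c_1(Q)$ is numerically trivial. The kernel of $\Omega_X\to Q$ then has rank $j<n$ and big determinant. This contradicts Bogomolov's theorem [Bo] that a line bundle contained in $\Omega_X^j$ has Iitaka dimension at most $j$. The claim follows.

Suppose $g_k$ is not birational. Then $\{(x,y):g_k(x)=g_k(y)\}$ has an $n$-dimensional component other than the diagonal. Let $p,q$ be the two finite surjections from its normalization to $X$. We have $p^*J=q^*J$ as quotients of $V\otimes\mathcal O$, and we polarize by $p^*D=q^*D$. By symmetry we may assume $\deg q^*L\le\deg p^*L$.

In characteristic zero, slope semistability is preserved by tensor operations and by finite pullback between normal varieties [HL, §§3.1, 3.2]. The kernel of $p^*J\to p^*L$ is filtered by the bundles $p^*(S^j\Omega\otimes L)$ with $j\ge1$. By the claim, its minimal slope exceeds $\deg p^*L$, so it maps to zero in $q^*L$.

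Hence $p^*L=q^*L$ as quotients of $V\otimes\mathcal O$. Since $V$ embeds $X$, this means $p=q$, a contradiction. The proof of Theorem 3 is complete. ∎

## 5. Biduality and toric varieties

Let $F_x=\{[s]_{k+1}:s\in M(x)\}$ be the $(k+1)$-st fundamental form at $x$. Let $\partial F_x$ be the span of the first derivatives of its elements. As in Piene's approach [P1], we obtain biduality by computing the osculating spaces of $X^{(k)}$.

**Proposition 5.1.** *Let $k\ge2$, and let $X\neq v_k(\mathbb P^n)$ be a $k$-jet spanned manifold. Suppose that $\partial F_x=S^k\Omega_x\otimes L_x$ for some $x\in X$. Then $\gamma_k$ is birational and $(X^{(k)})^{(k)}=X$.*

*Proof.* The hypothesis says that a bundle map $M\otimes T\to S^k\Omega\otimes L$ is onto at one point. It therefore holds on a dense open set. On that set, Lemma 2.1 shows that the local sections of $M_j$ and their first derivatives span $M_{j-1}$, for $1\le j\le k+1$. For $j=k+1$ this is the hypothesis. For $j\le k$ it holds because the derivatives of the forms of degree $j$ span the forms of degree $j-1$.

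Let $(x,s)\in Y$ be general, and let $s_1,s_2,\dots$ be a local frame of $M$. By Theorem 1, the map
$$(x,c)\mapsto \sum_i c_is_i(x)$$
is a local chart of $\widehat X^{(k)}$. So the affine $k$-th osculating space of $X^{(k)}$ at $[s]$ is spanned by two kinds of vectors:

* $\partial_x^\alpha s_i$ with $|\alpha|\le k-1$;
* $\sum_i c_i\,\partial_x^\alpha s_i$ with $|\alpha|=k$.

The vectors of the first kind span $M_2(x)$. By Lemma 2.1, those of the second kind lie in $M_1(x)$ and have linear terms $(-1)^k\partial^\alpha\sigma$, where $\sigma=[s]_{k+1}$. A vector $v$ annihilated by all these linear forms satisfies $\partial_v\sigma=0$, so $v=0$ by Theorem 1 and (2.2). The linear terms therefore span $\Omega_x\otimes L_x$.

Thus the osculating space is the hyperplane $M_1(x)\subset V$, which corresponds to the point $x\in\mathbb P^m$. So $[s]$ determines $x$, and the $k$-th dual of $X^{(k)}$ is $X$. ∎

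*Proof of Theorem 4.* We verify the hypothesis of Proposition 5.1.

**(c)** At the given point, $F_x$ consists of all forms of degree $k+1$.

**(b)** If $(X,A)=(\mathbb P^n,\mathcal O(1))$, then $L=\mathcal O(e)$ with $e>k$, and (c) applies. Otherwise the ordinary Gauss map of the embedding by $|A|$ is finite, by Zak's theorem [Z, Ch. I]. So at a general point $x$, the derivatives of the quadrics $q$ in its second fundamental form span $\Omega_x$.

Multiplying sections of $A$ and $B$ gives $q\,S^{k-1}\Omega_x\subset F_x$ for each such $q$. Let $x_1,\dots,x_n$ be coordinates on $T_x$. For a form $f$ of degree $k-2$,
$$(n+k)\,qf=\sum_i\partial_i(q\,x_if)\in\partial F_x .$$
Hence, for a form $h$ of degree $k-1$,
$$(\partial_vq)\,h=\partial_v(qh)-q\,\partial_vh\in\partial F_x.$$
These products span $S^k\Omega_x$.

**(a)** Let $P$ be the polytope of $L$. Place a vertex at the origin, with its edges along the standard basis vectors $e_1,\dots,e_n$. All edges have length at least $k$, so
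$$k\Delta\subset P\subset\mathbb R_{\ge0}^n,$$
where $\Delta$ is the standard simplex. By assumption $P\ne k\Delta$.

At the corresponding fixed point, $F_x$ is spanned by the monomials of degree $k+1$ with exponent in $P$. So it suffices to show that for each $\alpha\in\mathbb N^n$ with $|\alpha|=k$ there is a $j$ with $\alpha+e_j\in P$. The following inspection of adjacent vertices is close to an argument in [DJL, §4].

Choose $i$ with $\alpha_i\ge1$. Let $le_i$, with $l\ge k$, be the other vertex on the $i$-th axis. By smoothness, the primitive edge vectors there are $-e_i$ and $e_j+c_je_i$ for $j\ne i$, with $c_j\in\mathbb Z$. The points
$$p_j=le_i+k(e_j+c_je_i)$$
lie in $P$, so $c_j\ge-l/k$. There are three cases.

* *Suppose $l>k$.* The lattice point $le_i+\sum_{j\ne i}\alpha_j(e_j+c_je_i)$ is a convex combination of $le_i$ and the $p_j$, so it lies in $P$. It agrees with $\alpha$ outside the $i$-th coordinate. Its $i$-th coordinate is at least $l\alpha_i/k>\alpha_i$. By convexity, $\alpha+e_i\in P$.
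* *Suppose $l=k$ and some $c_j\ge0$.* Then $k(e_i+e_j)$ lies on the segment from $ke_j$ to $p_j$, so it lies in $P$. Hence
$$\alpha+e_j=(\alpha-e_i)+(e_i+e_j)\in\tfrac{k-1}kP+\tfrac1kP=P.$$
* *Suppose $l=k$ and all $c_j=-1$.* Then the tangent cone of $P$ at $ke_i$ lies in $\{\sum x_j\le k\}$. So $P=k\Delta$, which is excluded. ∎

*Proof of Corollary 5.* The dimension is given by Theorem 1. By Theorem 4 and (1.1), the degree is $c_n(J)$. At the fixed point corresponding to $p$, the torus weights of $J$ are $p+\sum\alpha_iu_{p,i}$ with $|\alpha|\le k$, and those of the tangent space are $-u_{p,i}$. The stated sum is the localization formula [AB] for $c_n(J)$. ∎

## 6. Examples

**6.1. Theorem 1 needs smoothness.** Let $X$ be the second Veronese re-embedding of a quadric of rank three in $\mathbb P^4$. Then $V$ generates $2$-jets at every smooth point.

On a suitable affine chart, $V$ is spanned by the monomials $y^bx_1^{a_1}x_2^{a_2}$ with $b+2a_1+2a_2\le4$. This space is invariant under translations, so it suffices to look at the origin. A section with a triple point there has the form
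$$y^2(c_1x_1+c_2x_2+c_3y+c_4y^2).$$
It has multiplicity at least three along the line $y=c_1x_1+c_2x_2=0$. Hence $\operatorname{def}_2X>0$.

**6.2. Generic spannedness imposes no restriction.** Let $X$ be any projective manifold of dimension $n\ge4$, and let $k\ge2$. Take a very ample line bundle $A$ with independent sections $y_0,y_1$, and put $L=A^{\otimes(k+1)}$. Let
$$V=S^{k+1}\langle y_0,y_1\rangle\oplus V_1,$$
where $V_1\subset H^0(X,L)$ is a general subspace of dimension $\binom{n+k}k-k-1$. This dimension is at least $2n+2$, so $V$ embeds $X$.

At a general point $x$, the $k$-jets of the first summand span a space of dimension $k+1$, and those of $V_1$ span a complement. So $U\neq\emptyset$, and $M(x)$ is spanned by $\big(y_1(x)y_0-y_0(x)y_1\big)^{k+1}$. Thus $X^{(k)}$ is a curve, and $\operatorname{def}_kX=n-1$.

**6.3. Biduality can fail for a $k$-jet spanned manifold.** Let $S=\mathbb C[u_0,\dots,u_3]$, and let $R=S/I$ and $R'=S/I'$ be the homogeneous coordinate rings of two disjoint twisted cubics. Both are Cohen–Macaulay with Hilbert series $(1+2t)/(1-t)^2$, and their supports meet only at the origin. Their higher Tor modules over $S$ therefore vanish, and $S/(I+I')$ has Hilbert series $(1+2t)^2$. So $S_j\to R_j\oplus R'_j$ is onto for $j\ge3$.

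Consider the map
$$\mathbb P^3=\mathbb P(S_1)\longrightarrow\mathbb P(R_4\oplus R_4')=\mathbb P^{25},\qquad x\mapsto(x^4,x^4).$$
It is injective, by unique factorization of binary forms, and its image $X$ is nondegenerate. The affine third osculating space at $x$ is the image of $xS_3$, namely $xR_3\oplus xR'_3$. This has dimension $20=\binom63$, so $X$ is a $3$-jet spanned manifold.

Rescaling the summand $R'_4$ preserves each of these osculating spaces. It therefore preserves $X^{(3)}$ and $(X^{(3)})^{(3)}$. It does not preserve $X$. Hence $(X^{(3)})^{(3)}\ne X$.

## References

[AB] M. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun and T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[Bo] F. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Math. USSR-Izv. 13 (1979).

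[CMS] K. Cho, Y. Miyaoka and N. Shepherd-Barron, *Characterizations of projective space and applications to complex symplectic manifolds*, Adv. Stud. Pure Math. 35 (2002).

[CP] F. Campana and M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

[DDP] A. Dickenstein, S. Di Rocco and R. Piene, *Higher order duality and toric embeddings*, Ann. Inst. Fourier 64 (2014), 375–400.

[DJL] S. Di Rocco, K. Jabbusch and A. Lundman, *A note on higher order Gauss maps*, arXiv:1410.4811.

[DP] A. Dickenstein and R. Piene, *Higher order selfdual toric varieties*, arXiv:1609.05189.

[DR] S. Di Rocco, *Generation of $k$-jets on toric varieties*, Math. Z. 231 (1999).

[DRS] S. Di Rocco, K. Rose and L. Sodomaco, *Osculating geometry and higher-order distance loci*, arXiv:2507.02823.

[E] L. Ein, *Varieties with small dual varieties, I*, Invent. Math. 86 (1986).

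[F] T. Fedorov, *On smooth projective varieties with positive duality defect*, arXiv:2611.34498.

[FKPT] W. Fulton, S. Kleiman, R. Piene and H. Tai, *Some intrinsic and extrinsic characterizations of the projective space*, Bull. Soc. Math. France 113 (1985).

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[LM1] A. Lanteri and R. Mallavibarrena, *Higher order dual varieties of projective surfaces*, Comm. Algebra 27 (1999).

[LM2] A. Lanteri and R. Mallavibarrena, *Higher order dual varieties of generically $k$-regular surfaces*, Arch. Math. 75 (2000).

[P1] R. Piene, *A note on higher order dual varieties, with an application to scrolls*, Proc. Sympos. Pure Math. 40 (1983), 335–342.

[P2] R. Piene, *Higher order polar and reciprocal polar loci*, arXiv:2002.03691.

[W] J. Wiśniewski, *Length of extremal rays and generalized adjunction*, Math. Z. 200 (1989).

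[Z] F. Zak, *Tangents and Secants of Algebraic Varieties*, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.
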